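\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\CC}{\mathbf C}
\newcommand{\di}{\operatorname{div}}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\ds}{\,\mathrm ds}
\newcommand{\io}{\int_\Omega}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\GD}{\Gamma_{\mathrm D}}
\newcommand{\GN}{\Gamma_{\mathrm N}}
\allowdisplaybreaks

\begin{document}

\begin{center}
\LARGE Global existence and uniqueness of strong solutions through complete damage
for a hyperbolic-parabolic phase field system on non-smooth domains
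\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study irreversible damage coupled to undamped elastic waves in two- and three-dimensional
Lipschitz domains, with mixed boundary conditions for the displacement. The stiffness is allowed to
vanish. The damage law is viscous or rate-independent and contains a fourth-order term whose
coefficient may be arbitrarily small. For compatible data of any size, we prove that there is
exactly one strong solution on every time interval. It satisfies the flow rule and the
energy-dissipation balance. Its displacement and velocity remain in $H^1$, even where the material
has lost all stiffness. The proof derives a Lipschitz bound for the damage variable from the sign
of the irreversibility multiplier, and combines a degenerate hyperbolic estimate in the interior
with a global estimate for the time derivatives.
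\end{abstract}

\noindent{\it Keywords:} Complete damage, dynamic phase field fracture, weakly hyperbolic systems,
doubly nonlinear inclusions, strong solutions, uniqueness, energy balance.

\section{Introduction}

Gradient damage models in the tradition of Fr\'emond and Nedjar \cite{FN96} describe a body $\Omega$
by its displacement $u$ and by a scalar field $z\le1$. Sound material has $z=1$, and the stiffness
decreases together with $z$. We consider the system
\begin{subequations}\label{pde}
\begin{align}
&u_{tt}-\di W_{,e}(\e(u),z)=\ell,\label{pde1}\\
&\alpha z_t+\kappa\Delta^2z-\Delta_pz+W_{,z}(\e(u),z)+f'(z)+\varphi=0,\label{pde2}\\
&\varphi\in\partial I_{(-\infty,0]}(z_t),\label{pde3}
\end{align}
\end{subequations}
together with the conditions
\begin{subequations}\label{ibc}
\begin{align}
&u=b\ \text{ on }\GD,\qquad W_{,e}(\e(u),z)\nu=0\ \text{ on }\GN,\\
&z=1,\quad\nabla z\cdot\nu=0\ \text{ on }\partial\Omega,\\
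&u(0)=u^0,\quad u_t(0)=v^0,\quad z(0)=z^0.
\end{align}
\end{subequations}
Here $\e(u)$ is the symmetric gradient, $\Delta_p$ is the $p$-Laplacian, $\kappa>0$ and
$\alpha\ge0$. The multiplier $\varphi$ prevents healing. The elastic energy density is
\begin{equation}\label{W}
W(e,z)=\tfrac12(\eta+z_+^2)\,\CC e:e,\qquad z_+=\max\{z,0\},\qquad 0\le\eta\le1 .
\end{equation}
Our main interest is the case $\eta=0$ of \emph{complete damage}, in which the material carries no
stress on $\{z\le0\}$. As in \cite{Cap20,LRR24}, the stiffness is continued by a constant for
negative $z$, and we impose no obstacle. The physical damage variable is $z_+$. For $p=2$ and
$\alpha=0$, \eqref{pde} is the fourth-order phase field model of fracture of \cite{BHLV14},
without a tension-compression split.

Heinemann and Kraus \cite{HK15} treated \eqref{pde} with $\kappa=0$, $\alpha=1$, $p$ larger than
the dimension, an obstacle at $z=0$, and a general stiffness bounded away from zero. They
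constructed weak solutions that satisfy an energy inequality. They explained that strong solutions
are obstructed by the absence of viscosity in \eqref{pde1} and by the absence of $H^2$-regularity
for mixed problems on Lipschitz domains. Their work leaves open the energy balance, uniqueness, and
complete damage.

We settle these questions for every $\kappa>0$. Theorem \ref{main} gives a unique global strong
solution for large data, with estimates that do not depend on $\eta$. Three difficulties have to be
overcome.

\begin{itemize}
\item \emph{The force balance degenerates.} For $\eta=0$ the energy gives no information on the
strain near $\{z\le0\}$, and there is no viscosity to replace it. Weighted estimates in the manner
of Oleinik \cite{Ole70} are available if the wave speed $z_+$ is Lipschitz, but the energy only
bounds $z$ in $H^2\subset C^{1/2}$. The missing regularity comes from two signs. Since
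$\varphi\ge0$ and $W_{,z}\ge0$, the distribution $\Delta^2z$ is a measure. In three dimensions the
fundamental solution of $\Delta^2$ is a multiple of $|x|$. This yields a Lipschitz bound for $z$,
and Hardy's inequality controls $\nabla^2z$ (Lemma \ref{onesided}).

\item \emph{Spatial derivatives are not available at the boundary.} We therefore also differentiate
the whole system in time. The highest-order coupling terms combine to a time derivative.
Irreversibility gives one cubic term a favourable sign, and this term absorbs the others up to a
factor that is integrable by the energy estimate. Neither the spatial nor the temporal estimate
closes alone, but their sum does.

\item \emph{The energy is neither convex nor twice differentiable.} In the comparison of two
solutions, the boundary of the completely damaged zone produces a logarithmically divergent Gronwall
weight. We show that the coefficient of the logarithm is small on short time intervals, which
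suffices for uniqueness.
\end{itemize}

The fourth-order term is essential, and we prove nothing for $\kappa=0$. The boundary condition
$z=1$ is also essential, since it keeps the degenerate zone away from the non-smooth boundary.
Finally, our data are more regular than those in \cite{HK15}.

Let us place the result among earlier work.
\begin{itemize}
\item Strong solutions of models that allow complete damage were obtained in
\cite{FKS99,BS04,BSS05} with inertia and in \cite{AS20} without it. These results are local in
time and apply only while the stiffness stays positive.

\item Global results for complete damage use generalized formulations. The quasi-static theory of
\cite{BMR09} is expressed through stresses and energies, and that of \cite{HK15b} uses a
time-dependent domain. The viscoelastic degenerate limit in \cite{RR14} is expressed through
quasi-stresses.

\item For dynamic phase field fracture with a positive residual stiffness, the energy balance was
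proved in \cite{LOS10} under Kelvin--Voigt damping. It was proved in \cite{Cap20} under a
dissipation $\|z_t\|_{H^k}^2$ with $k$ larger than half the dimension. Without dissipation,
\cite{Cap20} obtains an inequality. For viscoelastic materials, local strong solutions and
weak-strong uniqueness were established in \cite{LRR24}.

\item Several of our tools have a history. The time-discrete scheme comes from \cite{BLR11,LOS10}.
The use of a one-sided bound on $\Delta^2z$ is classical for the biharmonic obstacle problem
\cite{CF79}. Subtracting consecutive variational inequalities is a standard device for
rate-independent and damage systems \cite{MT04,KRZ13}. The uniqueness proof is a relative energy
argument in the tradition of \cite{Daf79,MT04,LRR24}.
\end{itemize}
To our knowledge, neither global strong solutions nor global uniqueness were previously known for a
dynamic gradient damage model with vanishing stiffness.

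\medskip\noindent\textbf{Structure of the paper}

Section \ref{prelim} fixes the notation and proves the Lipschitz bound. The main theorem is stated
in Subsection \ref{notion}. Subsection \ref{discrete} contains the a priori estimates for the
time-discrete system. Existence and uniqueness follow in Subsections \ref{limit} and \ref{unique}.

\section{Notation and preliminaries}\label{prelim}

Let $n\in\{2,3\}$ and let $\Omega\subset\R^n$ be a bounded Lipschitz domain. Let
$\GD\subset\partial\Omega$ be non-empty and relatively open, and put
\[
\GN=\partial\Omega\setminus\GD,\qquad V=\{\phi\in H^1(\Omega;\R^n):\phi=0\text{ on }\GD\}.
\]
We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product of $L^2(\Omega)$. The
constant tensor $\CC$ is symmetric and positive definite on symmetric matrices. For such matrices we
abbreviate
\[
e\cdot e'=\CC e:e',\qquad |e|^2=e\cdot e,
\]
and norms of strain fields refer to this product. Thus $W_{,z}(e,z)=z_+|e|^2$.

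Throughout, $p\in\{2\}\cup[3,5]$, and $f\in C^3(\R)$ is convex and non-negative. For
$z\in1+H_0^2(\Omega)$ we set
\[
\cS(z)=\io\Big(\frac\kappa2|\Delta z|^2+\frac1p|\nabla z|^p+f(z)\Big)\dx,\qquad
\cF(u,z)=\io W(\e(u),z)\dx+\cS(z).
\]
The Hessian of $\xi\mapsto|\xi|^p/p$ has local Lipschitz constant at most $C(1+|\xi|^2)$, and
$H^2\subset W^{1,6}\cap C^{1/2}$. By H\"older's inequality, $\cS$ is therefore of class $C^2$, and
\begin{equation}\label{S}
\cS''\text{ is Lipschitz on bounded sets},\qquad
\cS''(z)[\zeta,\zeta]\ge c\|\zeta\|_{H^2}^2\quad(\zeta\in H_0^2(\Omega)).
\end{equation}
Since $H^2$ embeds compactly into $W^{1,5}$, the map $\cS'$ is weakly sequentially continuous.
Extending by zero and using the H\"older embedding, we also have
\begin{equation}\label{layer}
\|\zeta\|_{L^\infty(\Omega_\rho)}\le C\rho^{1/2}\|\zeta\|_{H^2}\quad(\zeta\in H_0^2(\Omega)),
\qquad \Omega_\rho=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)<\rho\}.
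\end{equation}

The next lemma turns a one-sided inequality into regularity.

\begin{lemma}\label{onesided}
Let $K\subset\Omega$ be compact. Suppose that $z\in1+H_0^2(\Omega)$ and $y\in L^2(\Omega)$ satisfy
$\|z\|_{H^2}\le M$ and
\[
\langle\cS'(z),\zeta\rangle\le(y,\zeta)\qquad\text{for all }\zeta\in H_0^2(\Omega),\ \zeta\ge0.
\]
Then there is a constant $C$, depending on $K$ and $M$ but not otherwise on $z$ or $y$, such that
\[
\|\nabla z\|_{L^\infty(K)}\le C(1+\|y\|),\qquad
\|\phi\,\nabla^2z\|\le C(1+\|y\|)\|\phi\|_{H^1}
\]
for every $\phi\in H^1(\Omega)$ that vanishes outside $K$.
\end{lemma}

\begin{proof}
Put $L=1+\|y\|$ and $r=y+\Delta_pz-f'(z)$. We have $|\Delta_pz|\le C|\nabla z|^{p-2}|\nabla^2z|$
and $2(p-2)\le6$, so $\|r\|_{L^1}\le CL$. By assumption, $r-\kappa\Delta^2z$ is a non-negative
distribution, hence a measure. Choose an open set $\omega$ with $K\subset\omega\Subset\Omega$.
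Testing with a fixed cut-off function shows that this measure has mass at most $CL$ on $\omega$.
Consequently $\mu=(\Delta^2z)|_\omega$ has total variation at most $CL$.

Let $\Phi$ be the fundamental solution of $\Delta^2$, that is, $\Phi=-|x|/(8\pi)$ for $n=3$ and
$\Phi=|x|^2\log|x|/(8\pi)$ for $n=2$. The function $z-\Phi*\mu$ is biharmonic in $\omega$ and
bounded by $CL$. Its first and second derivatives are therefore bounded by $CL$ on $K$. Since
$\nabla\Phi$ is locally bounded, the first assertion follows.

For the second assertion, Minkowski's inequality gives
\[
\|\phi\,\nabla^2(\Phi*\mu)\|\le\int_\omega\|\phi\,\nabla^2\Phi(\cdot-x')\|\,\mathrm d|\mu|(x').
\]
For $n=3$ we have $|\nabla^2\Phi|\le C/|x|$, so Hardy's inequality bounds the integrand by
$C\|\nabla\phi\|$. For $n=2$ we use $\nabla^2\Phi\in L^4_{\rm loc}$ and $H^1\subset L^4$.
\end{proof}

\section{Analysis of the hyperbolic-parabolic system}

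\subsection{Notion of strong solutions and main theorem}\label{notion}

\textbf{Assumptions on the data}

We fix $T>0$ and assume
\begin{subequations}\label{data}
\begin{align}
&\ell\in C^1([0,T];L^2(\Omega;\R^n))\cap C([0,T];H^1(\Omega;\R^n)),\qquad
b\in C^3([0,T];H^1(\Omega;\R^n)),\\
&u^0\in H^2(\Omega;\R^n),\qquad v^0\in H^1(\Omega;\R^n),\qquad z^0\in1+H_0^2(\Omega),\quad z^0\le1,\\
&u^0-b(0)\in V,\qquad v^0-b_t(0)\in V,\qquad \CC\e(u^0)\nu=0\ \text{ a.e. on }\GN,\\
&\langle\cS'(z^0),\zeta\rangle+\io z^0_+|\e(u^0)|^2\zeta\dx\le0
\qquad\text{for all }\zeta\in H_0^2(\Omega),\ \zeta\ge0.\label{stable}
\end{align}
\end{subequations}
Condition \eqref{stable} says that the damage is initially at rest. For any
$z^*\in1+H_0^2(\Omega)$ with $z^*\le1$, it holds for the minimizer of $\cF(u^0,\cdot)$ over
$\{z\le z^*\}$. In particular, the initial state may already be completely damaged on any prescribed
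compact subset of $\Omega$.

\medskip\noindent\textbf{Strong formulation}

\begin{definition}\label{def}
A strong solution of \eqref{pde}--\eqref{ibc} is a pair
\[
u\in W^{1,\infty}(0,T;H^1(\Omega;\R^n))\cap W^{2,\infty}(0,T;L^2(\Omega;\R^n)),\qquad
z\in1+W^{1,\infty}(0,T;H_0^2(\Omega))
\]
that attains the initial values and satisfies the following for a.e. $t\in(0,T)$.
\begin{itemize}
\item Force balance: $u-b\in V$ and
\begin{equation}\label{mom}
(u_{tt},\phi)+\io(\eta+z_+^2)\,\e(u)\cdot\e(\phi)\dx=(\ell,\phi)\qquad\text{for all }\phi\in V.
\end{equation}
\item Flow rule: the functional $\varphi=-\alpha z_t-\cS'(z)-z_+|\e(u)|^2\in H^{-2}(\Omega)$
satisfies
\begin{equation}\label{flow}
z_t\le0,\qquad\varphi\ge0,\qquad\langle\varphi,z_t\rangle=0.
\end{equation}
\end{itemize}
\end{definition}

Thus \eqref{pde1} holds in $L^2$. Moreover, $z_t(t)$ is a continuous function, and $\varphi(t)$ is a
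non-negative measure that vanishes on the open set $\{z_t(t)<0\}$.

\begin{theorem}[Global existence and uniqueness]\label{main}
Let $\kappa>0$, $\alpha\ge0$ and $\eta\in[0,1]$, and assume \eqref{data}. Then
\eqref{pde}--\eqref{ibc} has exactly one strong solution on $[0,T]$. It has the following
properties.
\begin{enumerate}
\item[(i)] For every $t\in[0,T]$, the energy-dissipation balance
\begin{multline}\label{balance}
\Big[\tfrac12\|u_t\|^2+\cF(u,z)\Big]_0^t+\alpha\int_0^t\|z_t\|^2\ds\\
=\int_0^t\Big((\ell,u_t-b_t)+(u_{tt},b_t)+\io W_{,e}(\e(u),z):\e(b_t)\dx\Big)\ds
\end{multline}
holds.
\item[(ii)] For every open set $\omega\Subset\Omega$, we have
$\nabla z\in L^\infty(\omega\times(0,T))$ and $z_+\e(u)\in L^\infty(0,T;H^1(\omega))$.
\item[(iii)] The norms in Definition \ref{def} are bounded independently of $\eta$. As
$\eta\searrow0$, the solutions converge to the solution for $\eta=0$ in
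$C^1([0,T];L^2)\times C(\overline\Omega\times[0,T])$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $\eta=0$, the bound on $u$ in $W^{1,\infty}(0,T;H^1)$ holds on all of $\Omega$, including the
completely damaged set. Hence, for data satisfying \eqref{data}, the displacement never develops a
jump in finite time, whatever the size of the load.
\end{remark}

\subsection{A priori estimates for the time-discrete system}\label{discrete}

Let $\tau=T/M\le1$ with $M\in\mathbb N$, and put $t_k=k\tau$, $\ell_k=\ell(t_k)$ and
$\beta_k=b_t(t_k)$. Set $c_0=b_{tt}(0)$ and $c_k=(\beta_k-\beta_{k-1})/\tau$ for $k\ge1$. Then
\begin{equation}\label{datadiscr}
\|c_k\|_{H^1}+\|\ell_k\|_{H^1}\le C,\qquad\|c_k-c_{k-1}\|+\|\ell_k-\ell_{k-1}\|\le C\tau.
\end{equation}
In this subsection, constants are independent of $k$, $\tau$ and $\eta$.

We start from $u_0=u^0$, $v_0=v^0$ and $z_{-1}=z_0=z^0$, and use the notation
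\[
e_k=\e(u_k),\quad d_k=\e(v_k),\quad y_k=\frac{z_{k-1}-z_k}{\tau},\quad
g_k=(z_k)_+,\quad a_k=\eta+\tau+g_k^2.
\]
For $k\ge1$, the Lax--Milgram lemma and Korn's inequality give a unique $v_k\in\beta_k+V$ such that
$u_k=u_{k-1}+\tau v_k$ and $w_k=(v_k-v_{k-1})/\tau$ satisfy
\begin{equation}\label{dmom}
(w_k,\phi)+\io a_{k-1}e_k\cdot\e(\phi)\dx=(\ell_k,\phi)\qquad\text{for all }\phi\in V.
\end{equation}
We then let $z_k$ minimize the strictly convex functional
$\cF(u_k,z)+\frac\alpha{2\tau}\|z-z_{k-1}\|^2$ over all $z\in1+H_0^2(\Omega)$ with $z\le z_{k-1}$.
The optimality conditions are
\begin{equation}\label{dflow}
\varphi_k:=\alpha y_k-\cS'(z_k)-g_k|e_k|^2\ge0,\qquad y_k\ge0,\qquad\langle\varphi_k,y_k\rangle=0.
\end{equation}
In particular $0\le g_k\le g_{k-1}\le1$ and $a_k\le a_{k-1}$.

Both \eqref{dmom} and \eqref{dflow} also hold for $k=0$. Indeed, $y_0=0$, so \eqref{dflow} follows
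from \eqref{stable}. For \eqref{dmom} we define $w_0=\ell_0+\di(a_0\CC e_0)$. This function is
bounded in $L^2$, because $a_0\CC e_0$ is bounded in $H^1$.

\begin{lemma}[Energy estimates]\label{energy}
Put $D_0=0$ and
\[
D_k=\io g_{k-1}|e_{k-1}|^2y_k\dx+\alpha\|y_k\|^2\qquad(k\ge1).
\]
For small $\tau$ and all $m\le M$, we have
\begin{multline}\label{dEI}
\Big[\tfrac12\|v_k-\beta_k\|^2+\cF(u_k,z_k)\Big]_{k=0}^{k=m}+\alpha\tau\sum_{k=1}^m\|y_k\|^2\\
\le\frac\tau2\|e_0\|^2+\tau\sum_{k=1}^m\Big((\ell_k-c_k,v_k-\beta_k)
+\io a_{k-1}e_k\cdot\e(\beta_k)\dx\Big)
\end{multline}
and
\begin{equation}\label{basic}
\|v_m\|+\|a_{m-1}^{1/2}e_m\|+\|z_m\|_{H^2}+\tau\sum_{k=0}^MD_k\le C.
\end{equation}
\end{lemma}

\begin{proof}
Testing \eqref{dmom} with $\tau(v_k-\beta_k)$ shows that
\[
\tfrac12\|v_k-\beta_k\|^2+\tfrac12\io a_{k-1}|e_k|^2\dx
-\tfrac12\|v_{k-1}-\beta_{k-1}\|^2-\tfrac12\io a_{k-1}|e_{k-1}|^2\dx
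\]
is at most $\tau$ times the $k$-th summand on the right of \eqref{dEI}. Convexity of
$\cF(u_k,\cdot)$ and $\langle\varphi_k,y_k\rangle=0$ give
\[
\cF(u_k,z_k)+\alpha\tau\|y_k\|^2\le\cF(u_k,z_{k-1}).
\]
Adding these inequalities and summing over $k$ proves \eqref{dEI}. If we omit the second inequality
in the last step of the sum, we obtain the same estimate with $\cS(z_{m-1})+\frac12\int a_{m-1}|e_m|^2$
in place of $\cF(u_m,z_m)$, and with the dissipation summed up to $m-1$. Since $a_{k-1}\le3$,
Gronwall's lemma bounds the first three terms in \eqref{basic}, as well as
$\alpha\tau\sum\|y_k\|^2$.

Finally, $\langle\varphi_{k-1},y_k\rangle\ge0$ and convexity of $\cS$ imply
\[
\tau\io g_{k-1}|e_{k-1}|^2y_k\dx\le\alpha\tau(y_{k-1},y_k)+\cS(z_k)-\cS(z_{k-1}).
\]
Summation bounds $\tau\sum D_k$.
\end{proof}

We now introduce the higher-order energy. Define
\[
\theta_k=\int_0^1\mathbf 1_{\{z_k+s\tau y_k>0\}}\ds,\qquad
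\mathfrak a_k=\int_0^1\cS''(z_k+s\tau y_k)\ds.
\]
Then $g_{k-1}-g_k=\tau\theta_ky_k$ and $0\le\theta_k\le\theta_{k-1}\le1$. Set
\begin{align*}
&\pi_k=g_{k-1}(e_k+e_{k-1}),&&B_k=\io y_k\,\pi_k\cdot d_k\dx,\\
&P_k=\mathfrak a_k[y_k,y_k]+\io\theta_ky_k^2|e_k|^2\dx,&&G_k=\io g_{k-1}y_k|d_k|^2\dx,
\end{align*}
where $e_{-1}=e_0-\tau d_0$. Note that $B_0=P_0=G_0=0$. By \eqref{S} and \eqref{basic},
\begin{equation}\label{Pk}
\|y_k\|_{L^\infty}\le C\|y_k\|_{H^2}\le CP_k^{1/2},\qquad\|\pi_k\|\le C.
\end{equation}
For a small $\rho>0$, choose $\chi\in C_c^\infty(\Omega;[0,1])$ with $\chi=1$ on
$\Omega\setminus\Omega_\rho$. Put
\begin{align*}
E_k&=\tfrac12\|w_k-c_k\|^2+\tfrac12\io a_{k-1}|d_k|^2\dx+\tfrac12P_k-B_k,\\
I_k&=\sum_{j=1}^n\io\chi^2\big(|\partial_jv_k|^2+a_{k-1}|\partial_je_k|^2\big)\dx,\\
N_k&=1+\|w_k\|^2+\|v_k\|_{H^1}^2+\|e_k\|^2+P_k+I_k.
\end{align*}
The quantity $I_k$ is finite. Indeed, by \eqref{dflow} and Lemma \ref{onesided}, the coefficient
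$a_{k-1}\ge\tau$ is locally Lipschitz. Interior elliptic regularity for \eqref{dmom} then gives
$u_k\in H^2_{\rm loc}$, and hence $v_k\in H^2_{\rm loc}$ for $k\ge1$.

\begin{lemma}[Coercivity]\label{coercive}
For every sufficiently small $\rho$ there is a constant $C_1$ such that
\[
\cE_k:=1+E_k+C_1I_k+\|e_k\|^2
\]
satisfies $\cE_k\ge1$ and $C^{-1}N_k\le\cE_k\le CN_k$.
\end{lemma}

\begin{proof}
By \eqref{layer} and \eqref{basic}, all $z_k$ are at least $1/2$ on $\Omega_\rho$ if $\rho$ is small.
Hence
\begin{equation}\label{split}
\|d_k\|_{L^2(\Omega_\rho)}^2\le4\io a_{k-1}|d_k|^2\dx,\qquad
\|d_k\|^2_{L^2(\Omega\setminus\Omega_\rho)}\le CI_k.
\end{equation}
Split $B_k$ over the same two sets. By \eqref{layer} and \eqref{Pk},
\[
|B_k|\le C\rho^{1/2}P_k^{1/2}\Big(\io a_{k-1}|d_k|^2\dx\Big)^{1/2}+CP_k^{1/2}I_k^{1/2},
\]
with $C$ independent of $\rho$. For small $\rho$, this is at most
$\frac14P_k+\frac14\int a_{k-1}|d_k|^2+C'I_k$. Take $C_1=C'+1$. The assertion follows from
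\eqref{split}, \eqref{basic} and Korn's inequality.
\end{proof}

From now on $\rho$ and $\chi$ are fixed, and constants may depend on them.

\begin{lemma}[Interior estimate]\label{interior}
For $k\ge1$,
\[
I_k-I_{k-1}\le C\tau(1+D_{k-1}^*)N_k,\qquad D^*_{k-1}:=\alpha\|y_{k-1}\|^2\le D_{k-1}.
\]
\end{lemma}

\begin{proof}
Abbreviate $a=a_{k-1}$, $g=g_{k-1}$, $z=z_{k-1}$ and $L=1+\alpha\|y_{k-1}\|$. We apply Lemma
\ref{onesided} to $z$ on the support of $\chi$. It gives $|\nabla z|\le CL$ there, and
\begin{equation}\label{gH1}
\|\chi ge_k\|_{H^1}\le C\big(I_k^{1/2}+L\|e_k\|\big).
\end{equation}
Since $|\nabla a|\le2g|\nabla z|$ and $|\nabla^2a|\le2|\nabla z|^2+2g|\nabla^2z|$, the second
estimate of Lemma \ref{onesided} yields
\begin{align}
\|\chi\di(\partial_ja\,\CC e_k)\|
&\le C\Big(L^2\|e_k\|+\big\||\chi ge_k|\,|\nabla^2z|\big\|+L\|\chi g\nabla e_k\|\Big)\notag\\
&\le CL^2N_k^{1/2}.\label{comm}
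\end{align}
No lower bound on $a$ has been used here.

Differentiate \eqref{dmom} with respect to $x_j$. For compactly supported $\phi\in H^1$ we get
\[
(\partial_jw_k,\phi)+\io a\,\partial_je_k\cdot\e(\phi)\dx
=\big(\partial_j\ell_k+\di(\partial_ja\,\CC e_k),\phi\big).
\]
Choose $\phi=\tau\chi^2\partial_jv_k$ and sum over $j$. Since $\tau d_k=e_k-e_{k-1}$ and
$a_{k-1}\le a_{k-2}$, the terms in which $\chi$ is not differentiated contribute at least
$\frac12(I_k-I_{k-1})$ to the left-hand side. The term containing $\nabla\chi$ is bounded by
$C\tau I_k^{1/2}\|\nabla v_k\|$. By \eqref{comm}, the right-hand side is at most $C\tau L^2N_k$.
\end{proof}

\begin{lemma}[Estimate for the time derivatives]\label{time}
Put $Q_0=0$ and $Q_k=G_k+\alpha\tau^{-2}\|y_k-y_{k-1}\|^2$. For $k\ge1$,
\begin{equation}\label{Pbound}
P_k\le3(D_kQ_k)^{1/2}+C\tau N_k^{3/2}
\end{equation}
and
\begin{multline}\label{Ebound}
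E_k-E_{k-1}+\tau G_{k-1}+\frac\alpha\tau\|y_k-y_{k-1}\|^2\\
\le C\tau P_{k-1}(N_k+N_{k-1})^{1/2}+C\tau(1+\tau P_{k-1})(N_k+N_{k-1}).
\end{multline}
\end{lemma}

\begin{proof}
Subtracting consecutive multipliers gives
\begin{equation}\label{dphi}
\frac{\varphi_k-\varphi_{k-1}}\tau=\alpha\frac{y_k-y_{k-1}}\tau+\mathfrak a_k[y_k,\cdot\,]
+\theta_ky_k|e_k|^2-\pi_k\cdot d_k.
\end{equation}
By \eqref{dflow}, the left-hand side has non-positive pairing both with $y_k$ and with
$y_k-y_{k-1}$.

\medskip\noindent\underline{To \eqref{Pbound}:}
Pairing \eqref{dphi} with $y_k$ gives
\[
P_k\le B_k+\frac\alpha\tau\|y_k\|\,\|y_k-y_{k-1}\|\le B_k+(D_kQ_k)^{1/2}.
\]
Since $\pi_k=g_{k-1}(2e_{k-1}+\tau d_k)$, the Cauchy--Schwarz inequality with weight $g_{k-1}y_k$
yields $B_k\le2(D_kG_k)^{1/2}+\tau G_k$. Finally,
$G_k\le\|y_k\|_{L^\infty}\|d_k\|^2\le CN_k^{3/2}$.

\medskip\noindent\underline{To \eqref{Ebound}:}

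\emph{Step 1: the force balance.} Put $q_k=\theta_k(g_{k-1}+g_k)e_k$. The discrete stress rate is
\[
s_k:=\frac{a_{k-1}e_k-a_{k-2}e_{k-1}}\tau=a_{k-1}d_k-y_{k-1}q_{k-1},
\]
and $\|s_k\|\le C(\|d_k\|+P_{k-1}^{1/2})$. Subtract \eqref{dmom} at step $k-1$ from \eqref{dmom} at
step $k$, and test with $w_k-c_k\in V$. We use $\tau\e(w_k)=d_k-d_{k-1}$, the inequality
$a_{k-1}\le a_{k-2}$, and \eqref{datadiscr}. This gives
\begin{multline}\label{step1}
\Big[\tfrac12\|w_i-c_i\|^2+\tfrac12\io a_{i-1}|d_i|^2\dx\Big]_{i=k-1}^{i=k}
-\io y_{k-1}q_{k-1}\cdot(d_k-d_{k-1})\dx\\ \le C\tau(N_k+N_{k-1}).
\end{multline}

\emph{Step 2: the flow rule.} Pair \eqref{dphi} with $y_k-y_{k-1}$. By \eqref{S} and \eqref{Pk},
the forms $\mathfrak a_k$ and $\mathfrak a_{k-1}$ differ in norm by at most
$C\tau(P_k+P_{k-1})^{1/2}$. Moreover,
\[
\theta_k|e_k|^2\le\theta_{k-1}\big(|e_{k-1}|^2+2\tau|e_{k-1}||d_k|+\tau^2|d_k|^2\big).
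\]
For every $d\in L^2$, \eqref{Pk} implies
\begin{equation}\label{cubic}
\io\theta_{k-1}y_{k-1}^2|e_{k-1}||d|\dx
\le\|y_{k-1}\|_{L^\infty}P_{k-1}^{1/2}\|d\|\le CP_{k-1}\|d\|.
\end{equation}
We apply $\mathfrak b[x,x-x']\ge\frac12\mathfrak b[x,x]-\frac12\mathfrak b[x',x']$, which holds for
non-negative symmetric forms $\mathfrak b$, and obtain
\begin{multline}\label{step2}
\tfrac12(P_k-P_{k-1})+\frac\alpha\tau\|y_k-y_{k-1}\|^2-\io(y_k-y_{k-1})\,\pi_k\cdot d_k\dx\\
\le C\tau P_{k-1}(N_k+N_{k-1})^{1/2}+C\tau^2P_{k-1}N_k.
\end{multline}

\emph{Step 3: the coupling terms.} The last terms on the left of \eqref{step1} and \eqref{step2}
add up to
\begin{equation}\label{coupling}
-B_k+B_{k-1}+\io y_{k-1}\big((\pi_k-q_{k-1})\cdot d_k+(q_{k-1}-\pi_{k-1})\cdot d_{k-1}\big)\dx.
\end{equation}
We claim that
\begin{align*}
\pi_k-q_{k-1}&=\tau\big(g_{k-1}d_k-\theta_{k-1}^2y_{k-1}e_{k-1}\big),\\
q_{k-1}-\pi_{k-1}&=\tau\big(g_{k-2}d_{k-1}-\theta_{k-1}(2-\theta_{k-1})y_{k-1}e_{k-1}\big).
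\end{align*}
Where $\theta_{k-1}=1$, these identities follow from $g_{k-2}-g_{k-1}=\tau y_{k-1}$. Where
$\theta_{k-1}<1$, they follow from $g_{k-1}=0$ and $g_{k-2}=\tau\theta_{k-1}y_{k-1}$. Since
$y_{k-1}\ge0$, \eqref{cubic} shows that \eqref{coupling} is at least
\[
-B_k+B_{k-1}+\tau G_{k-1}-C\tau P_{k-1}(\|d_k\|+\|d_{k-1}\|).
\]
Adding \eqref{step1} and \eqref{step2} proves \eqref{Ebound}.
\end{proof}

\begin{proposition}[Global a priori estimate]\label{apriori}
There are constants $C$ and $\tau_0>0$, independent of $\eta$, such that $N_k\le C$ for all
$k\le M$ and all $\tau\le\tau_0$.
\end{proposition}

\begin{proof}
We have $\cE_0\le C$ by \eqref{data}, and $\|e_k\|^2-\|e_{k-1}\|^2\le C\tau N_k$. Lemmas
\ref{coercive}--\ref{time} therefore give
\begin{multline}\label{master}
\cE_k-\cE_{k-1}+\tau G_{k-1}+\frac\alpha\tau\|y_k-y_{k-1}\|^2\\
\le C\tau P_{k-1}(\cE_k+\cE_{k-1})^{1/2}+C\tau(1+D^*_{k-1}+\tau P_{k-1})(\cE_k+\cE_{k-1}).
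\end{multline}
Let $N\ge\cE_0$ be a number to be chosen, and suppose that $\cE_k\le N$ for all $k<m$. For $k\le m$
we then have $P_{k-1}+D_{k-1}^*\le CN$. The right-hand side of \eqref{master} is thus at most
$C_2\tau N(\cE_k+\cE_{k-1})$. If $C_2\tau N\le1/3$, it follows that
\[
\cE_k\le2\cE_{k-1}\qquad(1\le k\le m).
\]
Together with \eqref{Pbound} and Young's inequality, this improves the bound on the right-hand side
of \eqref{master} to
\[
\tau Q_{k-1}+C\tau(1+D_{k-1})\cE_{k-1}+C\tau^2N^2.
\]
After summation over $k$, the terms $\tau Q_{k-1}$ are absorbed by the left-hand side. Hence, for
every $m'\le m$,
\[
\cE_{m'}\le\cE_0+C\tau N^2+C\tau\sum_{k<m'}(1+D_k)\cE_k.
\]
By \eqref{basic} and the discrete Gronwall lemma, $\cE_m\le C_*(1+\tau N^2)$, where $C_*\ge\cE_0$
does not depend on $N$. Choose $N=2C_*$, and take $\tau$ so small that $\tau N^2\le1$ and
$C_2\tau N\le1/3$. Then $\cE_m\le N$, and induction on $m$ completes the proof.
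\end{proof}

\subsection{Existence of strong solutions for the limit system}\label{limit}

By Proposition \ref{apriori}, the piecewise affine interpolants of $u_k$, $v_k$ and $z_k$ are
bounded in
\[
W^{1,\infty}(0,T;H^1),\qquad L^\infty(0,T;H^1)\cap W^{1,\infty}(0,T;L^2),\qquad
W^{1,\infty}(0,T;H^2),
\]
respectively. Along a subsequence $\tau\searrow0$, they converge weakly-star to $u$, $u_t$ and $z$.
The pair $(u,z)$ has the regularity required in Definition \ref{def}. It satisfies the initial
conditions, $u-b\in V$, and $z_t\le0$.

By the Arzel\`a--Ascoli theorem, the displacements and velocities converge in $C([0,T];L^2)$, and the
damage variables converge uniformly on $\overline\Omega\times[0,T]$. For every $t$, the strains
converge weakly in $L^2$ and the damage variables converge weakly in $H^2$. The piecewise constant
interpolants, including the delayed ones, have the same limits.

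\medskip\noindent\underline{To \eqref{mom}:}
The coefficients $a_{k-1}$ converge uniformly to $\eta+z_+^2$. We may thus pass to the limit in the
time-integrated form of \eqref{dmom}.

\medskip\noindent\underline{To \eqref{flow} and (i):}
Test \eqref{dflow} with a non-negative $\zeta\in L^\infty(0,T;H_0^2)$ and integrate in time. The
term containing $\cS'$ converges by weak continuity. The integral of $g_k|e_k|^2\zeta$ is lower
semicontinuous, since $g_k$ converges uniformly. Hence $\varphi\ge0$ for a.e. $t$.

Introduce the power
\[
\mathcal P=(\ell-b_{tt},u_t-b_t)+\io(\eta+z_+^2)\,\e(u)\cdot\e(b_t)\dx.
\]
Lower semicontinuity in \eqref{dEI} gives
\begin{equation}\label{ineq}
\Big[\tfrac12\|u_t-b_t\|^2+\cF(u,z)\Big]_0^T+\alpha\int_0^T\|z_t\|^2\ds\le\int_0^T\mathcal P\ds.
\end{equation}
On the other hand, $\cF$ is of class $C^1$ on $H^1\times(1+H_0^2)$, and $(u,z)$ is a Lipschitz curve
in this space. The chain rule and \eqref{mom} with $\phi=u_t-b_t$ yield
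\begin{equation}\label{chain}
\frac{\mathrm d}{\mathrm dt}\Big(\tfrac12\|u_t-b_t\|^2+\cF(u,z)\Big)+\alpha\|z_t\|^2
=\mathcal P+\langle\varphi,-z_t\rangle.
\end{equation}
The last term is non-negative, and by \eqref{ineq} its integral is non-positive. Thus
$\langle\varphi,z_t\rangle=0$ a.e., and $(u,z)$ is a strong solution. Integrating \eqref{chain} and
expanding $\|u_t-b_t\|^2$ gives \eqref{balance}.

\medskip\noindent\underline{To (ii) and (iii):}
The number $\rho$ may be chosen so small that $\chi=1$ on $\omega$. Assertion (ii) then follows from
Lemma \ref{onesided}, \eqref{gH1} and Proposition \ref{apriori}.

All bounds are independent of $\eta$. The limit passage above therefore also applies to a sequence
of solutions with $\eta\searrow0$, and it produces a strong solution for $\eta=0$. Convergence of
the whole family follows from uniqueness, which we prove next. For the same reason, the
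time-discrete scheme converges without passing to a subsequence.

\subsection{Uniqueness}\label{unique}

Let $(u,z)$ and $(\bar u,\bar z)$ be strong solutions for the same data. Constants may now depend on
their norms. Put
\[
e=\e(u),\quad\bar e=\e(\bar u),\quad g=z_+,\quad\bar g=\bar z_+,\qquad
U=u-\bar u,\quad Z=z-\bar z,\quad\gamma=e-\bar e.
\]
Since $e,\bar e\in W^{1,\infty}(0,T;L^2)$, the function $\Lambda(x)=\sup_t(|e|+|\bar e|)$ belongs to
$L^2(\Omega)$.

Let $t_0$ be the largest time up to which the two solutions coincide, and suppose that $t_0<T$. Then
$U$, $U_t$ and $Z$ vanish at $t_0$. We shall estimate
\[
X(t)=\|U_t\|^2+\|g\gamma\|^2+\|Z\|_{H^2}^2.
\]
Two elementary inequalities will be used:
\begin{equation}\label{elem}
|g^2-\bar g^2|\le|Z|(2g+|Z|),\qquad 0\le r:=g^2-\bar g^2-2\bar gZ\le Z^2.
\end{equation}

\medskip\noindent\emph{Step 1: the relative energy.}
Define
\[
R=\tfrac12\|U_t\|^2+\cF(u,z)-\cF(\bar u,\bar z)-\langle\cF'(\bar u,\bar z),(U,Z)\rangle.
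\]
Explicitly,
\begin{align*}
R={}&\tfrac12\|U_t\|^2+\tfrac\eta2\|\gamma\|^2+\cS(z)-\cS(\bar z)-\langle\cS'(\bar z),Z\rangle\\
&+\io\Big(\tfrac12g^2|\gamma|^2+(g^2-\bar g^2)\,\bar e\cdot\gamma+\tfrac12r|\bar e|^2\Big)\dx.
\end{align*}
By \eqref{S}, we have $R\ge cX+\int(g^2-\bar g^2)\,\bar e\cdot\gamma$.

Given $\lambda>0$, choose a symmetric field $\tilde e\in C_c^\infty(\Omega)$ with
$\|\bar e(t)-\tilde e\|\le\lambda$ for all $t$ in a right neighbourhood of $t_0$. By \eqref{elem} and
the bound $\|\gamma\|\le C$,
\[
\Big|\io(g^2-\bar g^2)(\bar e-\tilde e)\cdot\gamma\dx\Big|
\le\lambda\|Z\|_{L^\infty}\big(2\|g\gamma\|+C\|Z\|_{L^\infty}\big)\le C\lambda X.
\]
Next, $\nabla(g^2-\bar g^2)=2g\nabla Z+2(g-\bar g)\nabla\bar z$. An integration by parts gives
\[
\Big|\io(g^2-\bar g^2)\,\tilde e\cdot\e(U)\dx\Big|\le C_\lambda\|Z\|_{H^2}\|U\|.
\]
Fix $\lambda$ small. Since $\|U(t)\|^2\le T\int_{t_0}^t\|U_t\|^2$, we conclude that
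\begin{equation}\label{garding}
X(t)\le CR(t)+C\int_{t_0}^tX\ds
\end{equation}
in a right neighbourhood of $t_0$.

\medskip\noindent\emph{Step 2: the evolution of $R$.}
By \eqref{flow}, $\langle\varphi-\bar\varphi,Z_t\rangle\ge0$. Together with the two force balances
tested by $U_t$, this yields
\[
\frac{\mathrm d}{\mathrm dt}\tfrac12\|U_t\|^2
+\langle\cF'(u,z)-\cF'(\bar u,\bar z),(U_t,Z_t)\rangle\le0.
\]
The function $R$ is Lipschitz in time, and $\partial_t\bar g=\mathbf 1_{\{\bar z>0\}}\bar z_t$.
Differentiating $R$ and inserting the last inequality, we obtain
\begin{equation}\label{Rprime}
\begin{split}
R'\le{}&\langle\cS'(z)-\cS'(\bar z)-\cS''(\bar z)Z,\bar z_t\rangle\\
&+\io\big((g^2-\bar g^2)\gamma+r\bar e\big)\cdot\bar e_t\dx+\io\beta\,\bar z_t\dx,
\end{split}
\end{equation}
where
\[
\beta=g|\gamma|^2+2(g-\bar g)\,\bar e\cdot\gamma
+\big(g-\bar g-\mathbf 1_{\{\bar z>0\}}Z\big)|\bar e|^2.
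\]
By \eqref{S} and \eqref{elem}, the first two terms on the right of \eqref{Rprime} are at most $CX$.
Here we use that $\gamma$, $\bar e$ and $\bar e_t$ are bounded in $L^2$ without any weight.

Since $\bar z_t\le0$, the last term requires a lower bound for $\beta$. The coefficient of
$|\bar e|^2$ in $\beta$ is non-negative, because $s\mapsto s_+$ is convex. We distinguish three
cases.
\begin{itemize}
\item If $\bar z\le0$, then $\beta=g|e|^2\ge0$.
\item If $\bar z>0$ and $z\ge\bar z/2$, then
$\beta=z|\gamma|^2+2Z\,\bar e\cdot\gamma\ge-Z^2\Lambda^2/z$. In this case
$z\ge\frac12\max\{\bar z,|Z|\}$.
\item If $\bar z>0$ and $z<\bar z/2$, then $|g-\bar g|\le\bar z$, so
$\beta\ge-2\bar z\Lambda^2$. In this case $|Z|\ge\bar z/2$.
\end{itemize}
Thus, for every $\delta\in(0,1)$,
\[
-\beta\le8\Lambda^2\,\mathbf 1_{\{\bar z>0\}}\frac{Z^2}{\max\{\bar z,|Z|\}}
\le8\Lambda^2\,\mathbf 1_{\{\bar z>0\}}\frac{Z^2+\delta^2}{\max\{\bar z,\delta\}}.
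\]
The second inequality holds because $s\mapsto s^2/\max\{\bar z,s\}$ is increasing. Define
\[
k_\delta(t)=\io\Lambda^2\frac{|\partial_t\bar g|}{\max\{\bar g,\delta\}}\dx.
\]
Since $Z^2\le CX$, we arrive at $R'\le C(1+k_\delta)(X+\delta^2)$.

\medskip\noindent\emph{Step 3: the logarithmic weight.}
We have $R(t_0)=0$. By \eqref{garding} and Gronwall's lemma, for $t_1>t_0$ close to $t_0$,
\begin{equation}\label{gronwall}
\sup_{[t_0,t_1]}X\le\delta^2\exp\Big(C_3T+C_3\int_{t_0}^{t_1}k_\delta\ds\Big),
\end{equation}
where $C_3$ is independent of $\delta$ and $t_1$. Monotonicity of $\bar g$ in time gives
\[
\int_{t_0}^{t_1}k_\delta\ds
=\io\Lambda(x)^2\int_{\bar g(x,t_1)}^{\bar g(x,t_0)}\frac{\mathrm d\sigma}{\max\{\sigma,\delta\}}\dx.
\]
The inner integral is at most $1+\log(1/\delta)$. It vanishes where $\bar g(x,t_0)=0$, and it stays
bounded as $\delta\searrow0$ where $\bar g(x,t_1)>0$. By dominated convergence,
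\[
\limsup_{\delta\searrow0}\frac1{\log(1/\delta)}\int_{t_0}^{t_1}k_\delta\ds
\le\int_{\{\bar z(t_1)\le0<\bar z(t_0)\}}\Lambda^2\dx.
\]
Since $\bar z$ is continuous, the sets on the right decrease to the empty set as $t_1\searrow t_0$.
Fix $t_1$ so that the right-hand side is less than $1/C_3$. For all small $\delta$, \eqref{gronwall}
then gives $\sup_{[t_0,t_1]}X\le C\delta$. Hence $U_t=0$ and $Z=0$ on $[t_0,t_1]$, which contradicts
the definition of $t_0$. This completes the proof of Theorem \ref{main}.\hfill$\square$

\begin{thebibliography}{BHLV14}\small

\bibitem[AS20]{AS20} G.~Akagi and G.~Schimperna.
Local well-posedness for Fr\'emond's model of complete damage in elastic solids.
arXiv:2006.14240, 2020.

\bibitem[BHLV14]{BHLV14} M.~J. Borden, T.~J.~R. Hughes, C.~M. Landis, and C.~V. Verhoosel.
A higher-order phase-field model for brittle fracture: formulation and analysis within the
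isogeometric analysis framework. \emph{Comput. Methods Appl. Mech. Engrg.}, 273:100--118, 2014.

\bibitem[BLR11]{BLR11} B.~Bourdin, C.~J. Larsen, and C.~L. Richardson.
A time-discrete model for dynamic fracture based on crack regularization.
\emph{Int. J. Fract.}, 168:133--143, 2011.

\bibitem[BMR09]{BMR09} G.~Bouchitt\'e, A.~Mielke, and T.~Roub\'\i\v cek.
A complete-damage problem at small strains. \emph{Z. Angew. Math. Phys.}, 60:205--236, 2009.

\bibitem[BS04]{BS04} E.~Bonetti and G.~Schimperna.
Local existence for Fr\'emond's model of damage in elastic materials.
\emph{Contin. Mech. Thermodyn.}, 16:319--335, 2004.

\bibitem[BSS05]{BSS05} E.~Bonetti, G.~Schimperna, and A.~Segatti.
On a doubly nonlinear model for the evolution of damaging in viscoelastic materials.
\emph{J. Differential Equations}, 218:91--116, 2005.

\bibitem[Cap20]{Cap20} M.~Caponi.
Existence of solutions to a phase-field model of dynamic fracture with a crack-dependent
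dissipation. \emph{NoDEA}, 27, 2020. arXiv:1908.01986.

\bibitem[CF79]{CF79} L.~A. Caffarelli and A.~Friedman.
The obstacle problem for the biharmonic operator.
\emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)}, 6:151--184, 1979.

\bibitem[Daf79]{Daf79} C.~M. Dafermos.
The second law of thermodynamics and stability.
\emph{Arch. Rational Mech. Anal.}, 70:167--179, 1979.

\bibitem[FKS99]{FKS99} M.~Fr\'emond, K.~L. Kuttler, and M.~Shillor.
Existence and uniqueness of solutions for a dynamic one-dimensional damage model.
\emph{J. Math. Anal. Appl.}, 229:271--294, 1999.

\bibitem[FN96]{FN96} M.~Fr\'emond and B.~Nedjar.
Damage, gradient of damage and principle of virtual power.
\emph{Int. J. Solids Structures}, 33:1083--1103, 1996.

\bibitem[HK15a]{HK15} C.~Heinemann and C.~Kraus.
Existence of weak solutions for a hyperbolic-parabolic phase field system with mixed boundary
conditions on non-smooth domains. arXiv:1502.05856, 2015.

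\bibitem[HK15b]{HK15b} C.~Heinemann and C.~Kraus.
Complete damage in linear elastic materials: modeling, weak formulation and existence results.
\emph{Calc. Var. Partial Differential Equations}, 54:217--250, 2015.

\bibitem[KRZ13]{KRZ13} D.~Knees, R.~Rossi, and C.~Zanini.
A vanishing viscosity approach to a rate-independent damage model.
\emph{Math. Models Methods Appl. Sci.}, 23:565--616, 2013.

\bibitem[LOS10]{LOS10} C.~J. Larsen, C.~Ortner, and E.~S\"uli.
Existence of solutions to a regularized model of dynamic fracture.
\emph{Math. Models Methods Appl. Sci.}, 20:1021--1048, 2010.

\bibitem[LRR24]{LRR24} R.~Lasarzik, E.~Rocca, and R.~Rossi.
Existence and weak-strong uniqueness for damage systems in viscoelasticity.
arXiv:2409.00528, 2024.

\bibitem[MT04]{MT04} A.~Mielke and F.~Theil.
On rate-independent hysteresis models. \emph{NoDEA}, 11:151--189, 2004.

\bibitem[Ole70]{Ole70} O.~A. Oleinik.
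On the Cauchy problem for weakly hyperbolic equations.
\emph{Comm. Pure Appl. Math.}, 23:569--586, 1970.

\bibitem[RR14]{RR14} E.~Rocca and R.~Rossi.
A degenerating PDE system for phase transitions and damage.
\emph{Math. Models Methods Appl. Sci.}, 24:1265--1341, 2014.

\end{thebibliography}
\end{document}
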